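\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{times}
\usepackage[margin=2.3cm]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\oZ}{Z}
\DeclareMathOperator{\oY}{Y}
\DeclareMathOperator{\oW}{W}
\DeclareMathOperator{\oD}{D}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\sq}{\mathbin{\vcenter{\hbox{\rule{.3ex}{.3ex}}}}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\fconvx}{\operatorname{Conv}(\R^n)}
\newcommand{\fconvs}{\operatorname{Conv}_{\rm sc}(\R^n)}
\newcommand{\fconvf}{\operatorname{Conv}(\R^n;\R)}

\begin{document}

\title[]{A direct proof of the homogeneous decomposition theorem for valuations on convex functions}
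\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Colesanti, Ludwig and Mussnig that every continuous, epi-translation invariant valuation on super-coercive convex functions is a sum of epi-homogeneous ones. Neither McMullen's theorem nor any other result on valuations is used, and no dissections or extension theorems are needed. The classification of the valuations of top degree is recovered by the same method.
\end{abstract}

\maketitle

\section{Introduction}

Write $u\vee v$ and $u\wedge v$ for the pointwise maximum and minimum of two functions. A real functional $\oZ$ on a class $X$ of extended real-valued functions is a \emph{valuation} if
$$
\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)
$$
whenever all four functions lie in $X$. The model for this notion is the theory of valuations on convex bodies (see \cite[Chapter 6]{Schneider}). There, McMullen \cite{McMullen} showed that a continuous, translation invariant valuation in $\R^n$ splits into homogeneous parts of degrees $0,\dots,n$. Colesanti, Ludwig and Mussnig \cite{CLM} found the counterpart for convex functions, on which much of the later theory rests (see \cite{LudwigMussnig}). Our purpose is to derive their theorem directly from the definition of a valuation.

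Let $\fconvx$ consist of the lower semicontinuous convex functions $u\colon\R^n\to\R\cup\{+\infty\}$ whose domain $\dom(u)=\{u<+\infty\}$ is not empty. We work with the subspace $\fconvf$ of finite-valued functions and the subspace
$$
\fconvs=\big\{u\in\fconvx\colon u(x)/|x|\to+\infty\ \text{ as }\ |x|\to+\infty\big\}
$$
of \emph{super-coercive} functions. Continuity always refers to epi-convergence (see Section \ref{prelim}).

\subsection{}
For $\lambda>0$, dilating the epigraph of $u$ by $\lambda$ gives the epigraph of the function $\lambda\sq u\colon x\mapsto\lambda\,u(x/\lambda)$. A functional $\oZ$ on $\fconvs$ is \emph{epi-homogeneous} of degree $i$ if $\oZ(\lambda\sq u)=\lambda^i\oZ(u)$ for all $u$ and all $\lambda>0$. It is \emph{epi-translation invariant} if $\oZ(u(\cdot-x_0)+\alpha)=\oZ(u)$ for all $u$, all $x_0\in\R^n$ and all $\alpha\in\R$.

\begin{theorem}[Colesanti, Ludwig and Mussnig]\label{main}
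Every continuous, epi-translation invariant valuation $\oZ\colon\fconvs\to\R$ can be written as
$$
\oZ=\oZ_0+\dots+\oZ_n,
$$
where each $\oZ_i\colon\fconvs\to\R$ is a continuous, epi-translation invariant valuation that is epi-homogeneous of degree $i$.
\end{theorem}

All earlier proofs known to us obtain the polynomial behavior from convex bodies. In \cite{CLM}, McMullen's theorem is applied to linear functions restricted to convex bodies. General functions are then reached by an inclusion-exclusion principle, which depends on a variant of Groemer's extension theorem \cite{Groemer}. Knoerr \cite[Section 4.1]{Knoerr} applies McMullen's theorem in $\R^{n+1}$ instead. This leaves a component of degree $n+1$, which he removes with the help of a uniqueness lemma of Mussnig \cite{Mussnig}. Knoerr and Ulivelli \cite{KU2} treat polynomial valuations along the same lines, starting from a theorem of Pukhlikov and Khovanski\u{\i} \cite{PK}. The usual proof of McMullen's theorem, in turn, requires inclusion-exclusion, triangulations and the canonical dissection of a simplex.

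The proof below dispenses with all of this. Apart from standard properties of convex functions and their conjugates, the only result it quotes is Fej\'er's theorem on Fourier series.

\subsection{}
The same tools give the description of the top component from \cite[Theorem 2]{CLM}. Here $C_c(\R^n)$ denotes the compactly supported continuous functions, and $n\ge1$.

\begin{theorem}[Colesanti, Ludwig and Mussnig]\label{top}
The continuous, epi-translation invariant valuations on $\fconvs$ that are epi-homogeneous of degree $n$ are precisely the functionals
\begin{equation}\label{integral}
u\mapsto\int_{\dom(u)}\zeta(\nabla u(x))\d x
\end{equation}
with $\zeta\in C_c(\R^n)$.
\end{theorem}

The original proof relies on Hadwiger's characterization of volume and on Hessian measures, and a later one \cite{KU1} on a classification theorem of McMullen. These are not needed here either.

\subsection{}
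We argue on $\fconvf$, to which the problem is carried by conjugation. A functional $\oZ$ on this space is \emph{dually epi-translation invariant} if $\oZ(v+\ell)=\oZ(v)$ for every $v$ and every affine function $\ell$. Let $\cV_n$ be the vector space of continuous, dually epi-translation invariant valuations on $\fconvf$. For $f\in\fconvf$, define the difference operator $\Delta_f$ by
$$
\Delta_f\oZ(v)=\oZ(v+f)-\oZ(v).
$$

\begin{theorem}\label{differences}
If $\,\oZ\in\cV_n$ and $f_1,\dots,f_n\in\fconvf$, then the functional $\Delta_{f_1}\cdots\Delta_{f_n}\oZ$ is constant.
\end{theorem}

This statement is contained in the polynomiality results that are deduced from Theorem \ref{main} in \cite[Section 6]{CLM}. We reverse the order and prove it first. Call $\ell_+=\ell\vee0$, with $\ell$ affine, a \emph{hinge function}. The key observation is that $\Delta_{\ell_+}\oZ(v)$ depends only on the restriction of $v$ to the hyperplane $\{\ell=0\}$. By induction on the dimension, $\Delta_{f_1}\cdots\Delta_{f_n}\oZ$ is therefore unchanged when a hinge function is added to its argument. An approximation argument shows that a continuous functional with this property is constant.

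The approximation step follows a known pattern. Hinge functions play the role of segments, and the passage from segments to zonoids and then, by cancellation, to generalized zonoids comes from Klain's proof of Hadwiger's theorem \cite{Klain}. Closest to our argument is \cite[Section 3]{CLM4}, where functional generalized zonoids are shown to be dense and are used, with Theorem \ref{main} already at hand, to classify simple valuations. That density result is derived from the one for centrally symmetric bodies in $\R^{n+1}$. It could replace our Lemma \ref{density}, which has a more elementary proof. In a similar spirit, Knoerr \cite[Section 2.1]{KnoerrU} tests homogeneous valuations on exponentials of linear functions. Recognizing polynomials by their differences goes back to Fr\'echet \cite{Frechet}; for valuations, see \cite{PK}.

Section \ref{prelim} contains background material. The two facts on hinge functions are established in Section \ref{hinge}, and Theorems \ref{differences} and \ref{main} follow in Section \ref{proof}. Theorem \ref{top}, which plays no part in these proofs, is treated in Section \ref{class}.

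\section{Preliminaries}\label{prelim}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm.

\subsection{}
A sequence $u_k$ in $\fconvx$ \emph{epi-converges} to $u$ if, for each $x$, the inequality $\liminf u_k(x_k)\ge u(x)$ holds for all sequences $x_k\to x$, and $u_k(x_k)\to u(x)$ for at least one of them. On $\fconvf$ this is locally uniform convergence \cite[Theorem 7.17]{RW}. Lipschitz functions are dense in $\fconvf$, as one sees by taking maxima of finitely many supporting affine functions.

The \emph{conjugate} of $u\in\fconvx$ is $u^*(y)=\sup_x(\langle x,y\rangle-u(x))$. We have $u^{**}=u$, and conjugation is a homeomorphism between $\fconvf$ and $\fconvs$ \cite[Theorems 11.1, 11.8 and 11.34]{RW}. Directly from the definition,
\begin{equation}\label{conj}
(\lambda v)^*=\lambda\sq v^*,\qquad (v+\langle\cdot,x_0\rangle+\alpha)^*=v^*(\cdot-x_0)-\alpha
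\end{equation}
for $\lambda>0$, $x_0\in\R^n$ and $\alpha\in\R$. The following transfer principle is known \cite{CLMH}. We include a proof.

\begin{lemma}\label{dual}
If $\,\oZ$ is a continuous, epi-translation invariant valuation on $\fconvs$, then $\oZ^*(v)=\oZ(v^*)$ defines an element of $\,\cV_n$.
\end{lemma}

\begin{proof}
Continuity and invariance follow from the facts above. For the valuation property, it suffices to show that
$$
(v\wedge w)^*=v^*\vee w^*,\qquad (v\vee w)^*=v^*\wedge w^*
$$
if $v,w,v\wedge w\in\fconvf$. The first identity is immediate. Since $v^*(y)\le t$ means that $\langle\cdot,y\rangle-t\le v$, the second says that an affine function $\ell\le v\vee w$ satisfies $\ell\le v$ or $\ell\le w$. Now the open sets $\{v<\ell\}$ and $\{w<\ell\}$ are disjoint, and their union $\{v\wedge w<\ell\}$ is convex, hence connected. So one of them is empty.
\end{proof}

\subsection{}
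A \emph{trigonometric polynomial} is a finite sum $\sum_jc_j\cos\ell_j$ with $c_j\in\R$ and $\ell_j$ affine. We use Fej\'er's theorem in the following form (see \cite[Chapter XVII]{Zygmund}).

\begin{theorem}[Fej\'er]\label{fejer}
For $N>0$ there are probability densities $F_k$ on $[0,N]^n$ such that, for every continuous, $N\Z^n$-periodic function $p\colon\R^n\to\R$, the functions
$$
p_k(x)=\int_{[0,N]^n}p(x-y)F_k(y)\d y
$$
are trigonometric polynomials and converge uniformly to $p$ as $k\to\infty$.
\end{theorem}

\section{Hinge Functions}\label{hinge}

Adding a segment to a convex body increases its volume by an amount that depends only on the projection of the body along the segment. Our first lemma is an analog of this fact for every valuation in $\cV_n$.

The operators $\Delta_f$ commute with each other. They map $\cV_n$ into itself, because adding $f$ commutes with $\vee$ and $\wedge$. We identify each affine hyperplane with $\R^{n-1}$ by an isometry, where $\R^0$ is a point.

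\begin{lemma}\label{restriction}
Let $\oZ\in\cV_n$, let $\ell$ be a non-constant affine function, and let $H=\{\ell=0\}$. There is $\oY\in\cV_{n-1}$ such that
$$
\Delta_{\ell_+}\oZ(v)=\oY(v|_H)
$$
for every $v\in\fconvf$.
\end{lemma}

\begin{proof}
Put $h=\ell_+$. We first show that, for $v,w\in\fconvf$,
\begin{equation}\label{half}
\Delta_h\oZ(v)=\Delta_h\oZ(w)\quad\text{if $v=w$ on $\{\ell\ge0\}$ or $v=w$ on $\{\ell\le0\}$.}
\end{equation}
Let $v=w$ on $\{\ell\ge0\}$. Comparing both functions with $v\vee w$, we may assume that $v\le w$. On each of the two half-spaces one checks that
$$
(v+h)\vee w=w+h,\qquad (v+h)\wedge w=v.
$$
Hence $\oZ(w+h)+\oZ(v)=\oZ(v+h)+\oZ(w)$, as required. Since $(-\ell)_+=h-\ell$, we have $\Delta_{(-\ell)_+}\oZ=\Delta_h\oZ$. So the second case of \eqref{half} is the first case for $-\ell$.

Let $\pi$ be the orthogonal projection onto $H$. If $v$ is Lipschitz, then $|v-v\circ\pi|\le c\,|\ell|$ for some $c>0$. The convex function
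$$
g=(v+c\,\ell)\vee(v\circ\pi)
$$
then equals $v+c\,\ell$ on $\{\ell\ge0\}$ and $v\circ\pi$ on $\{\ell\le0\}$. By the invariance of $\oZ$ and \eqref{half},
$$
\Delta_h\oZ(v)=\Delta_h\oZ(v+c\,\ell)=\Delta_h\oZ(g)=\Delta_h\oZ(v\circ\pi).
$$
By continuity, the outer terms agree for all $v\in\fconvf$. It remains to set $\oY(w)=\Delta_h\oZ(w\circ\pi)$ for convex $w\colon H\to\R$. The map $w\mapsto w\circ\pi$ is continuous and preserves sums, maxima, minima and affine functions, so $\oY\in\cV_{n-1}$.
\end{proof}

The other two lemmas do not involve valuations. Let $q(x)=|x|^2$.

\begin{lemma}\label{density}
The convex functions of the form $q+p$, with $p$ a trigonometric polynomial, are dense in $\fconvf$.
\end{lemma}

\begin{proof}
It suffices to approximate a convex function $v$ with a Lipschitz constant $L$. For $N>0$, set
$$
v_N(x)=q(x)+\sup_{z\in N\Z^n}(v-q)(x+z)=\sup_{z\in N\Z^n}\big(v(x+z)-2\langle x,z\rangle-|z|^2\big).
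$$
In the last supremum, the term with index $z$ is convex in $x$ and at most $v(x)+|z|\,(L+2|x|-|z|)$. Hence $v_N$ is convex and finite, and $v_N(x)=v(x)$ when $L+2|x|\le N$. In particular, $v_N\to v$ as $N\to\infty$.

Fix $N$. The function $p=v_N-q$ is continuous and $N\Z^n$-periodic, so $q+p_k\to v_N$ with $p_k$ as in Theorem \ref{fejer}. For each $y$, the function $q+p(\cdot-y)$ is convex, since it differs from $v_N(\cdot-y)$ by an affine function. As an average of these functions, $q+p_k$ is convex too.
\end{proof}

\begin{lemma}\label{constant}
Let $\oW\colon\fconvf\to\R$ be continuous. If $\Delta_{\ell_+}\oW=0$ for every affine function $\ell$, then $\oW$ is constant.
\end{lemma}

\begin{proof}
The set $\cC=\{f\in\fconvf\colon\Delta_f\oW=0\}$ is closed under sums and limits. It also allows cancellation: if $f\in\fconvf$ and $g,f+g\in\cC$, then
$$
\oW(v+f)=\oW(v+f+g)=\oW(v)
$$
for all $v$, so $f\in\cC$.

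By assumption, $\cC$ contains all hinge functions, and by cancellation in $\ell+(-\ell)_+=\ell_+$ it contains all affine functions. Every convex $\varphi\colon\R\to\R$ is a locally uniform limit of piecewise affine convex functions, that is, of finite sums $a+bt+\sum_ja_j(t-t_j)_+$ with $a_j\ge0$. Hence $\varphi\circ\ell\in\cC$ for every such $\varphi$ and every affine $\ell$. In particular, $q\in\cC$.

Now let $f=q+\sum_jc_j\cos\ell_j$ be convex, and put $g=\sum_j|c_j|\,\ell_j^2\in\cC$. Since $t\mapsto c_j\cos t+|c_j|\,t^2$ is convex, $f+g\in\cC$, and therefore $f\in\cC$. By Lemma \ref{density}, $\cC=\fconvf$. Thus $\oW(f)=\oW(0)$ for all $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with the statement on differences.

\begin{proof}[Proof of Theorem \ref{differences}]
We use induction on $n$. On $\R^0$ every function is affine, so every $\oZ\in\cV_0$ is constant. Let $n\ge1$ and $\oW=\Delta_{f_1}\cdots\Delta_{f_n}\oZ$. Given a non-constant affine function $\ell$, choose $H$ and $\oY$ as in Lemma \ref{restriction}. Then
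$$
\Delta_{\ell_+}\oW(v)=\Delta_{f_1}\cdots\Delta_{f_n}\Delta_{\ell_+}\oZ(v)=\Delta_{f_1|_H}\cdots\Delta_{f_n|_H}\oY(v|_H)=0,
$$
because $n-1$ differences already make $\oY$ constant. If $\ell$ is constant, then $\Delta_{\ell_+}\oW=0$ by the invariance of $\oZ$. So $\oW$ is constant by Lemma \ref{constant}.
\end{proof}

The components are now extracted by interpolation, as in \cite{CLM}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in\fconvs$ and $v=u^*$. By Lemma \ref{dual} and Theorem \ref{differences}, we have $\Delta_v^{n+1}\oZ^*=0$. Hence \eqref{conj} and the binomial theorem give, for every integer $k\ge1$,
$$
\oZ(k\sq u)=\oZ^*(kv)=({\rm id}+\Delta_v)^k\oZ^*(0)=\sum_{j=0}^n\binom kj\Delta_v^j\oZ^*(0).
$$
The right side is a polynomial in $k$ of degree at most $n$. So there are unique numbers $\oZ_i(u)$ with
\begin{equation}\label{poly}
\oZ(k\sq u)=\sum_{i=0}^nk^i\oZ_i(u),\qquad k=1,2,\dots
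\end{equation}
The case $k=1$ reads $\oZ=\oZ_0+\dots+\oZ_n$.

The equations \eqref{poly} for $k=1,\dots,n+1$ form a Vandermonde system. Solving it expresses $\oZ_i$ as a linear combination of the functionals $u\mapsto\oZ(k\sq u)$. These are continuous, epi-translation invariant valuations, and hence so is $\oZ_i$.

For an integer $m\ge1$, comparing coefficients in $\oZ(k\sq(m\sq u))=\oZ((km)\sq u)$ gives $\oZ_i(m\sq u)=m^i\oZ_i(u)$. Replacing $u$ by $(k/m)\sq u$, we obtain $\oZ_i(\lambda\sq u)=\lambda^i\oZ_i(u)$ for all rational $\lambda=k/m>0$. Since $\lambda\sq u=(\lambda v)^*$ depends continuously on $\lambda$, this holds for all $\lambda>0$.
\end{proof}

Applied to $\oZ(kv)$ for $\oZ\in\cV_n$, the same argument gives the dual form of the theorem \cite[Theorem 4]{CLM}: we have $\oZ=\oZ_0+\dots+\oZ_n$ with $\oZ_i\in\cV_n$ and $\oZ_i(\lambda v)=\lambda^i\oZ_i(v)$.

\section{Classification in Top Degree}\label{class}

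Theorem \ref{top} is the combination of the two propositions of this section.

\begin{proposition}\label{if}
For $\zeta\in C_c(\R^n)$, the functional \eqref{integral} is a continuous, epi-translation invariant valuation on $\fconvs$, and it is epi-homogeneous of degree $n$.
\end{proposition}

\begin{proof}
Call $x$ \emph{regular} for $u$ if either $u=+\infty$ near $x$, or $u$ is finite near $x$ and differentiable at $x$. Put $g_u(x)=0$ in the first case and $g_u(x)=\zeta(\nabla u(x))$ in the second. Almost every point is regular, and \eqref{integral} is the integral of $g_u$ over $\R^n$.

Let $u_k\to u$ in $\fconvs$. The conjugates $u_k^*$ converge locally uniformly, so they are uniformly bounded and uniformly Lipschitz near $\supp\zeta$. If $g_{u_k}(x)\ne0$, then $x$ is a subgradient of $u_k^*$ at the point $y=\nabla u_k(x)\in\supp\zeta$, and $u_k(x)=\langle x,y\rangle-u_k^*(y)$. Hence there is $c$, independent of $k$, such that
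\begin{equation}\label{bound}
|x|\le c\quad\text{and}\quad u_k(x)\le c\qquad\text{whenever } g_{u_k}(x)\ne0.
\end{equation}
For a constant sequence, this shows that \eqref{integral} is finite. Now let $x$ be regular for $u$ and all $u_k$. If $u(x)=+\infty$, then $u_k(x)\to+\infty$, so $g_{u_k}(x)=0$ for large $k$. Otherwise $u_k\to u$ uniformly near $x$ \cite[Theorem 7.17]{RW}, which implies $\nabla u_k(x)\to\nabla u(x)$ \cite[Theorem 24.5]{Rockafellar}. Thus $g_{u_k}\to g_u$ almost everywhere, and continuity follows from \eqref{bound} by dominated convergence.

Next, let $u,w,u\vee w,u\wedge w\in\fconvs$, and let $x$ be regular for all four functions. Then
$$
g_{u\vee w}(x)+g_{u\wedge w}(x)=g_u(x)+g_w(x).
$$
Indeed, if $u(x)\ne w(x)$, then $u\vee w$ and $u\wedge w$ coincide near $x$ with $u$ and $w$ in some order. If $u(x)=w(x)=+\infty$, all terms vanish. If $u(x)=w(x)<+\infty$, all four functions touch $u\wedge w$ from above at $x$ and so have the same gradient there. Integration gives the valuation property. Invariance and epi-homogeneity follow by a change of variables.
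\end{proof}

For the converse, we recover $\zeta$ from sums of hinge functions in the coordinate directions. That such sums have Dirac masses as Monge--Amp\`ere measures is a familiar device (see \cite[Section 2]{CLM4}).

\begin{proposition}\label{onlyif}
Every continuous, epi-translation invariant valuation $\oZ$ on $\fconvs$ that is epi-homogeneous of degree $n$ has the form \eqref{integral} with $\zeta\in C_c(\R^n)$.
\end{proposition}

\begin{proof}
By Theorem \ref{differences}, the functional $\Delta_{f_1}\cdots\Delta_{f_n}\oZ^*$ has the constant value
\begin{equation}\label{mixed}
\oD(f_1,\dots,f_n)=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\oZ^*\Big(\sum_{j\in J}f_j\Big).
\end{equation}
The function $\oD$ is symmetric and continuous, and it vanishes if one argument is affine. It is additive in each argument, since $\Delta_{f+g}=\Delta_f+\Delta_g+\Delta_f\Delta_g$ and differences of order $n+1$ vanish. By continuity, it is then positively homogeneous in each argument. The homogeneity of $\oZ^*$ gives $\oD(v,\dots,v)=n!\,\oZ^*(v)$. For affine $\ell_1,\dots,\ell_n$ and $y\in\R^n$, put
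$$
d(\ell_1,\dots,\ell_n)=\oD((\ell_1)_+,\dots,(\ell_n)_+),\qquad \zeta_{\oZ}(y)=d(x_1-y_1,\dots,x_n-y_n),
$$
where $x_1,\dots,x_n$ are the coordinate functions. Then $\zeta_{\oZ}$ is continuous and depends linearly on $\oZ$.

\medskip
\noindent{\em i) The support of $\zeta_{\oZ}$ is compact.}
Otherwise there are an index $i$ and points $y^{(k)}$ with $\zeta_{\oZ}(y^{(k)})\ne0$ and $|y^{(k)}_i|\to\infty$. Since $(-\ell)_+=\ell_+-\ell$, multiplying an argument of $d$ by $t\in\R$ multiplies $d$ by $|t|$. Let $\ell_{j,k}=t_{j,k}\,(x_j-y_j^{(k)})$, where
$$
|t_{i,k}|=k^{n-1}/|\zeta_{\oZ}(y^{(k)})|,\qquad |t_{j,k}|=1/k\quad\text{for }j\ne i,
$$
and the signs are chosen so that $\ell_{j,k}(0)\le0$. Then $|d(\ell_{1,k},\dots,\ell_{n,k})|=1$. But $(\ell_{i,k})_+$ vanishes for $|x|\le|y_i^{(k)}|$, and $(\ell_{j,k})_+\le|x|/k$ for $j\ne i$. So all these hinge functions tend to $0$, which contradicts the continuity of $\oD$.

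\medskip
\noindent{\em ii) If $\zeta_{\oZ}=0$, then $\oZ=0$.}
For non-constant $\ell$, Lemma \ref{restriction} shows that $\oD(\ell_+,f_2,\dots,f_n)$ depends on $f_2,\dots,f_n$ only through their restrictions to $\{\ell=0\}$. Hence $d$ does not change when a multiple of a non-constant argument is added to another argument. Suppose that $\ell_1,\dots,\ell_n$ have linearly independent gradients, and let $y$ be their common zero. Elementary row operations transform these functions into $x_1-y_1,\dots,x_n-y_n$, so
$$
d(\ell_1,\dots,\ell_n)=|\det(\nabla\ell_1,\dots,\nabla\ell_n)|\,\zeta_{\oZ}(y)=0.
$$
By continuity, $d=0$ everywhere. By Lemma \ref{constant}, a continuous additive functional on $\fconvf$ that vanishes on hinge functions is zero. Applying this to one argument after the other gives $\oD=0$, and hence $\oZ=0$.

\medskip
\noindent{\em iii) The representation.}
Let $\tilde\oZ$ be the valuation \eqref{integral} with $\zeta=\zeta_{\oZ}$, which is admissible by i) and Proposition \ref{if}. The conjugate of $\sum_{j\in J}(x_j-y_j)_+$ equals $\langle\cdot,y\rangle$ on the unit cube spanned by the standard basis vectors with indices in $J$, and $+\infty$ elsewhere. On this conjugate, $\tilde\oZ$ takes the value $\zeta_{\oZ}(y)$ if $|J|=n$ and $0$ otherwise. So \eqref{mixed} gives $\zeta_{\tilde\oZ}=\zeta_{\oZ}$, and ii), applied to $\oZ-\tilde\oZ$, shows that $\oZ=\tilde\oZ$.
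\end{proof}

\end{document}
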